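\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A flat present Universe determined by its origin and the background
radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study what a flat origin at uniform temperature implies for the present
Universe when nothing is assumed about the evolution in between. We use only
the propagation of blackbody radiation, with no symmetry, field equation or
energy condition. For a spatial torus of any size we prove that the familiar
estimate of the present temperature from the expansion is a lower bound on the
highest temperature of the background, and that it is attained only if space
today is exactly flat, homogeneous and isotropic. More generally, the mean
square departure of present lengths from Euclidean ones is at most three times
the sum of two small numbers, which measure the irregularity of the origin and
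the anisotropy of the radiation at one instant. The linear dependence is
optimal. No derivative of the temperature has to be small, in contrast to the
known almost isotropy theorems. We obtain also a bound on the departure from
critical density, and a version for arbitrary topology.
\end{abstract}

The standard account of the hot Universe connects its origin to the present
through a Friedmann model. In that spirit Unnikrishnan, Gillies and Ritter
\cite{ugr} proposed that the uncertainty principle gives every Planck volume
the same initial temperature $T_i$ and the critical density. They concluded
that the Universe today has a temperature $T_i$ divided by the expansion
factor, and that it is flat, homogeneous and isotropic. The Friedmann form of
the metric is assumed throughout their calculation, and they estimate that the
initial conditions may vary from place to place by only about $10^{-60}$. The
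real Universe has voids, clusters and black holes, and it is not evident that
such conclusions survive their formation.

The main nonperturbative alternative to assuming a Friedmann metric is the
theorem of Ehlers, Geren and Sachs \cite{egs}, with its extensions to almost
isotropic radiation \cite{sme,rasanen,cm}. These need isotropy throughout a
region of spacetime and restrictions on the matter. In the approximate case
they also need small derivatives of the temperature. R\"as\"anen \cite{rasanen}
has argued that the last requirement fails in the real Universe, and there are
models with a nearly or momentarily isotropic background which are far from
Friedmann in their curvature or shear \cite{nuwl,lnw}.

In this paper we keep the flat origin of \cite{ugr}, allow it to be imperfect,
and discard the Friedmann evolution. In its place we use the isotropy of the
background at a single later instant. This turns out to fix the present
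spatial metric, with an explicit error and with no condition on derivatives.

Our hypotheses are the following. Spacetime is smooth, four dimensional and
globally hyperbolic. It contains a smooth spacelike Cauchy surface $\Sigma_i$,
the origin, and a later one $\Sigma_0$, the present, with induced metrics $h_i$
and $h_0$. On $\Sigma_i$ the radiation has a blackbody spectrum whose
temperature is a smooth positive function of position and direction. Afterwards
its occupation number is constant along null geodesics. (This is the redshift
law $T\propto 1/R$ of \cite{ugr} without the symmetry. For the real microwave
background $\Sigma_i$ is the surface of last scattering. Collisions are
considered later.) Energies and temperatures are those measured by observers
normal to the two surfaces, $\hbar=c=k_B=1$, and $\langle\cdot\rangle$ is the
average over a unit sphere. For the time being $\Sigma_i$ is a three-torus,
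which may be arbitrarily large.

A photon received at $x\in\Sigma_0$ with spatial momentum covector $\xi$ left a
point $y\in\Sigma_i$ with some momentum $\eta$. The map
$(x,\xi)\mapsto(y,\eta)$ is a diffeomorphism that commutes with rescaling of
the momentum. The spectrum on $\Sigma_0$ is therefore blackbody in each
direction $e=\xi/|\xi|$, with a smooth temperature given by
\begin{equation}
\frac{|\xi|_{h_0}}{T(x,e)}=\frac{|\eta|_{h_i}}{T(y,e')},  \label{planck}
\end{equation}
where $e'$ is the direction of emission. In a family of null geodesics with
tangent $k$ and deviation vector $J$, the derivative of $k\cdot J$ along a ray
is $k\cdot\nabla_Jk=\frac12J(k\cdot k)=0$. Adding a multiple of $k$ to $J$ does
not change $k\cdot J$. Hence
\begin{equation}
\eta\cdot dy=\xi\cdot dx,  \label{contact}
\end{equation}
and in particular phase volume is preserved. By eq.~(\ref{planck}) the region
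of phase space where the energy is below the temperature is carried to the
corresponding region. Equating the two phase volumes,
\begin{equation}
N\equiv\int_{\Sigma_i}\langle T^3\rangle\,dV_i
=\int_{\Sigma_0}\langle T^3\rangle\,dV_0 .  \label{number}
\end{equation}
This is the conservation of the photon number $2\zeta(3)N/\pi^2$. Equations
(\ref{contact}) and (\ref{number}) are known, and Chernov and Nemirovski
\cite{cn} give them in this generality.

We need one number for the irregularity at each end. On $\Sigma_i$ choose any
flat metric $\bar h$, with total volume $W$, such that
\begin{equation}
\bar h\le T(y,e')^2\,h_i\qquad\mbox{for all } y \mbox{ and } e' .  \label{init}
\end{equation}
On $\Sigma_0$ choose any continuous function $T_*(x)$ with $T(x,e)\le T_*(x)$
for all $e$. We measure present lengths in thermal wavelengths, that is with
the metric $\gamma=T_*^2h_0$, whose volume element is $d\mu=T_*^3dV_0$ and
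whose total volume is $\mu$. If $T_*$ is constant, $\gamma$ is simply the
physical metric in a new unit of length. Clearly $W\le N\le\mu$, and we put
\begin{equation}
\epsilon_i=1-\frac WN,\qquad \epsilon_0=1-\frac N\mu,\qquad
\epsilon=1-\frac W\mu\le\epsilon_i+\epsilon_0 .  \label{eps}
\end{equation}
For the ideal origin, with $h_i$ flat and $T=T_i$, we take $\bar h=T_i^2h_i$
and have $\epsilon_i=0$. By eq.~(\ref{number}), $\epsilon_0$ is the mean over
space and over the sky of $1-(T/T_*)^3$, and so it depends only on the present
radiation.

The departure from flatness is measured as in the theory of elasticity. Let $F$
be a Lipschitz map from $(\Sigma_0,\gamma)$ to $(\Sigma_i,\bar h)$. At almost
every point it has principal stretches $\lambda_1\ge\lambda_2\ge|\lambda_3|$,
where $\lambda_3$ is counted negative if $F$ reverses orientation. The quantity
\begin{equation}
S=(\lambda_1-1)^2+(\lambda_2-1)^2+(\lambda_3-1)^2
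\end{equation}
is the squared distance of $dF$ from the rotations. We write $\overline S$ for
its mean with respect to $d\mu$.

Our main result is that {\it there is a Lipschitz map $F:\Sigma_0\to\Sigma_i$
of degree one for which}
\begin{equation}
\overline S\le3\epsilon\le3(\epsilon_i+\epsilon_0).  \label{main}
\end{equation}
{\it This map is one-to-one outside a set of volume at most $2\epsilon\mu$. If
$\epsilon=0$ it is a smooth isometry of $(\Sigma_0,\gamma)$ onto the flat torus
$(\Sigma_i,\bar h)$.}

We construct $F$ from the particle horizons. Pass to the universal cover of
spacetime, where $\Sigma_i$ becomes $\mathbb R^3$ with Cartesian coordinates
$y$ for $\bar h$. Let $C(x)$ be the compact set of points of $\Sigma_i$ in the
causal past of $x\in\Sigma_0$. Following a fixed timelike vector field defines
a diffeomorphism $\pi:\Sigma_0\to\Sigma_i$, with $\pi(x)\in C(x)$, and we use
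it to orient $\Sigma_0$. For each unit vector $\omega\in\mathbb R^3$ define
\begin{equation}
u(x,\omega)=\max_{y\in C(x)}\omega\cdot y,\qquad
F(x)=3\langle\omega\,u(x,\omega)\rangle .  \label{steiner}
\end{equation}
Thus $F(x)$ is the Steiner point of the convex hull of the horizon of $x$. The
idea of projecting a family of Lipschitz functions in this way to obtain a map
that does not increase volume is due to Burago and Ivanov \cite{bi1,bi2}, who
used it in Riemannian geometry. Here the functions are supplied by the light
cones, and the temperature controls their gradients.

To see this, let $y_*$ give the maximum in eq.~(\ref{steiner}), and consider
the plane $\omega\cdot y=u(x,\omega)$ in $\Sigma_i$. No point of this plane can
be joined to $x$ by a timelike curve. Otherwise a whole neighbourhood of that
point would lie in $C(x)$, and the maximum would be larger. Now a causal curve
from a spacelike submanifold to a point can be deformed into a timelike one
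unless it is a null geodesic normal to the submanifold (\cite{oneill},
Theorem 10.51). So $y_*$ is the emission point $y(x,e_*)$ of a photon of unit
energy received at $x$ in some direction $e_*$, and its initial momentum is
$\eta=\alpha\omega$ with $|\alpha|=|\eta|_{\bar h}>0$. All other emission
points $y(x,e)$ also lie in $C(x)$, and therefore
\begin{equation}
u(x,\omega)=\max_e\ \omega\cdot y(x,e).
\end{equation}
In a local trivialization of the bundle of directions this is a maximum of a
smooth family of functions over a compact sphere. It is thus locally Lipschitz
in $x$, uniformly in $\omega$. Caustics and multiple images do not affect the
argument.

At a point $x$ where $u(\cdot,\omega)$ is differentiable, it touches the smooth
function $\omega\cdot y(\cdot,e_*)$ from above, and the two have the same
differential. Equation~(\ref{contact}) then gives $\alpha\,du=e_*\cdot dx$.
Condition (\ref{init}) implies $|\eta|_{\bar h}\ge|\eta|_{h_i}/T(y_*,e')$, and
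the right side equals $1/T(x,e_*)$ by eq.~(\ref{planck}). We get
\begin{equation}
|du|_{h_0}=\frac1{|\eta|_{\bar h}}\le T(x,e_*)\le T_*(x),
\qquad\mbox{that is,}\qquad |du|_\gamma\le1 .  \label{lip}
\end{equation}

By the theorems of Rademacher and Fubini, for almost every $x$ this holds for
almost every $\omega$. Since the difference quotients are bounded,
$dF^a=3\langle\omega^a\,du\rangle$. The three functions $\sqrt3\,\omega^a$ are
orthonormal on the sphere. Bessel's inequality, applied to each component of
$du$ in a frame orthonormal for $\gamma$, yields
\begin{equation}
\lambda_1^2+\lambda_2^2+\lambda_3^2=\sum_a|dF^a|_\gamma^2
\le3\langle|du|_\gamma^2\rangle\le3 .  \label{bessel}
\end{equation}
In particular $|\lambda_1\lambda_2\lambda_3|\le1$.

A deck transformation that translates $\Sigma_i$ by a lattice vector $\ell$
adds $\omega\cdot\ell$ to $u$, and hence adds $\ell$ to $F$. It does the same
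to $\pi$. So $F$ descends to the torus, and $\pi+t(F-\pi)$, $0\le t\le1$, is a
homotopy from $\pi$ to $F$. The degree of $F$ is therefore one, and
\begin{equation}
\int_{\Sigma_0}\lambda_1\lambda_2\lambda_3\,d\mu=W .  \label{degree}
\end{equation}
(The degree formula extends to Lipschitz maps by smoothing $F-\pi$.)

Next we show that eq.~(\ref{bessel}) implies
\begin{equation}
S\le3(1-\lambda_1\lambda_2\lambda_3).  \label{alg}
\end{equation}
With $s=\sum\lambda_a$, $q=\sum\lambda_a^2$ and
$P=\lambda_1\lambda_2\lambda_3$, the claim is $q+3P-2s\le0$. Suppose first that
$\lambda_3\ge0$ and $s>0$, the case $s=0$ being trivial. Scaling up all the
stretches increases $(q+3P)/s$, so we may take $q=3$, and then
$\sqrt3\le s\le3$. The inequality of the means gives
$9P\le s(\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1)=s(s^2-3)/2$,
whence
\begin{equation}
q+3P-2s\le\tfrac16(s-3)(s^2+3s-6)\le0 .
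\end{equation}
Suppose now that $\lambda_3<0$. The expression $q+3P-2s$ is convex in
$\lambda_3$, so it is enough to test $\lambda_3=0$ and $\lambda_3=-\lambda_2$,
remembering that $\lambda_2\le\lambda_1<2$. The first value is
$\lambda_1(\lambda_1-2)+\lambda_2(\lambda_2-2)\le0$. The second is
$\lambda_1(\lambda_1-2)+\lambda_2^2(2-3\lambda_1)$. This is negative for
$\lambda_1\ge2/3$, and is at most $\lambda_1(3\lambda_1-2)\le0$ for
$\lambda_1<2/3$. This proves eq.~(\ref{alg}).

Integrating eq.~(\ref{alg}) and using eq.~(\ref{degree}), we obtain
$\int S\,d\mu\le3(\mu-W)$, which is eq.~(\ref{main}).

For the statement about injectivity, let $n(y)$ be the number of preimages of
$y$. It is at least one because the degree is one, and the area formula gives
$\int n\,d^3y=\int|P|\,d\mu\le\mu$. The set where $n\ge2$ thus has volume at
most $\mu-W=\epsilon\mu$. The set where $n=1$ has volume at least
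$W-\epsilon\mu=(1-2\epsilon)\mu$, and its preimage is no smaller since
$|P|\le1$.

Finally let $\epsilon=0$. Then $T(x,e)=T_*(x)$, so that $\gamma$ is smooth, and
$dF$ is a rotation almost everywhere. We use the standard argument for
Reshetnyak's rigidity theorem \cite{kms}. The Hodge dual of $dF^1$ is
$dF^2\wedge dF^3$, which is weakly closed, and similarly for the other
components. Each $F^a$ is then weakly harmonic and hence smooth. So $F$ is a
local isometry between closed manifolds, and therefore a covering. Having degree
one, it is an isometry. This completes the proof.

The first consequence concerns the present temperature. Take the ideal origin,
let $V_i$ and $V_0$ be the volumes of the two surfaces, and let
\begin{equation}
T_0=T_i\,(V_i/V_0)^{1/3}
\end{equation}
be the estimate from the expansion. Choose for $T_*$ the highest temperature
$T_{\max}$ found anywhere on $\Sigma_0$. Then $\epsilon=1-(T_0/T_{\max})^3$,
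and eq.~(\ref{main}) reads
\begin{equation}
T_{\max}\ge T_0\,\bigl(1-\overline S/3\bigr)^{-1/3}.  \label{temp}
\end{equation}
Photon counting alone gives $T_{\max}\ge T_0$. Equation~(\ref{temp}) shows that
any departure from the original flat geometry must be paid for by a definite
excess. If no observer sees a temperature above $T_0$, then
\begin{equation}
h_0=(T_i/T_0)^2\,F^*h_i .  \label{exact}
\end{equation}
Space today is then an exact magnified copy of the origin, and is flat,
homogeneous and locally isotropic, whatever happened in between. The same
conclusion follows if the temperature on $\Sigma_0$ is merely known to be
uniform. Exchanging the two surfaces shows conversely that, with uniform
temperatures at both ends, a flat present requires a flat origin.

We remark that the exact statement (\ref{exact}) can also be reached by
combining two known theorems, although we have not seen this pointed out. A
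constant redshift makes the geodesic flows of the two surfaces conjugate, by
\cite{cn}, and a flat torus is determined by its geodesic flow \cite{ck}. That
argument gives no estimate when the radiation is only nearly isotropic, which
is the case covered by eq.~(\ref{main}).

The second consequence concerns the tolerance. Suppose that the present
temperature lies between $(1-a)T_*$ and $T_*$. Suppose also that the initial
temperature lies between $(1-b)T_i$ and $T_i$, and that initial lengths lie
between $1-b$ and $1$ times those of a flat metric $h_f$. With
$\bar h=(1-b)^4T_i^2h_f$ we have $\epsilon_0\le3a$ and $\epsilon_i\le6b$, so
that
\begin{equation}
\overline S\le9a+18b .
\end{equation}
For the illustrative values $a=b=10^{-4}$ the root mean square strain is at
most about five per cent. The initial error is not multiplied by any power of
the expansion factor, and the curvature and density contrast may be arbitrarily
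large at either end. There is no conflict with the figure of $10^{-60}$ in
\cite{ugr}. That figure refers to the initial curvature, whereas $b$ refers to
lengths and temperatures, and the present isotropy is for us an input.

We turn to the critical density. If the Einstein equation holds on $\Sigma_0$,
the Hamiltonian constraint is
${}^{(3)}R+6H^2-\sigma_{ab}\sigma^{ab}=16\pi G\rho$. Here $3H$ and
$\sigma_{ab}$ are the expansion and shear of the normals, and $\rho$ includes
any cosmological constant. In the case of eq.~(\ref{exact}) the first term
vanishes, and wherever $H\ne0$,
\begin{equation}
\Omega=\frac{8\pi G\rho}{3H^2}=1-\frac{\sigma_{ab}\sigma^{ab}}{6H^2}.
\end{equation}
The density, with the shear counted as energy, is exactly critical at every
such point.

For $\epsilon>0$ the meaningful quantity is the curvature of a Friedmann model
fitted to large regions. Take $T_*$ constant. Suppose that a fraction $\phi$ of
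space is filled by disjoint regions, each diffeomorphic to a geodesic ball of
radius $r$ and constant curvature $K$, with lengths changed by at most a factor
$1+\beta\le2$ in either direction. Maor and Shachar (\cite{ms}, Theorem 1.1)
proved that the infimum of the mean of $S$, over $W^{1,2}$ maps from a geodesic
ball into Euclidean space, is asymptotic to $r^4$ times a squared norm of the
curvature at the centre as $r\to0$. Applied to the unit sphere and to
hyperbolic space, and rescaled, this gives universal constants
$c_0,\kappa_0>0$ such that the mean is at least $c_0K^2r^4$ whenever
$|K|r^2\le\kappa_0$.

By eq.~(\ref{main}), in at least one of the regions the mean of $S$ is at most
$3\epsilon/\phi$. Transfer $F$ from that region to the model ball, and lift it
to $\mathbb R^3$. By eq.~(\ref{bessel}) this changes $\sqrt S$ by at most
$\sqrt3\,\beta$, and the change of volume element alters a mean by at most a
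factor $(1+\beta)^6\le64$. Hence $c_0K^2r^4\le384\,\epsilon/\phi+6\beta^2$.
The fitted model has $K=(\Omega-1)H^2$, so for $|K|r^2\le\kappa_0$ we find
\begin{equation}
|\Omega-1|\,(Hr)^2\le C_0\left(\sqrt{\epsilon/\phi}+\beta\right),
\end{equation}
with a universal constant $C_0$. Structure formation can generate a large scale
curvature of this kind only by making the background anisotropic.

No assumption was made in \cite{ugr} about the total size of the Universe, and
we can dispense with the torus at the cost of a boundary term. Let $\Sigma_i$
have any topology, and let $B_R$ be the Euclidean ball of radius $R$ about the
origin of $\mathbb R^3$. Suppose that a region of $\Sigma_i$ has coordinates
$y$ ranging over $B_{R+2D}$, whose Euclidean metric obeys eq.~(\ref{init}).
Suppose that whenever $\pi(x)\in B_{R+D}$ the horizon $C(x)$ lies in this
region and has diameter at most $D$. Define $F$ for these $x$ by
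eq.~(\ref{steiner}), and let $U=F^{-1}(B_R)$. Let $\epsilon_i$ be computed over
$B_{R+D}$, and let $\epsilon_0$ be the mean of $1-(T/T_*)^3$ over $U$ and over
the sky. Then {\it the mean of $S$ over $U$ satisfies}
\begin{equation}
\overline S\le3\left(\epsilon_i+\epsilon_0+3D/R\right).  \label{local}
\end{equation}

The pointwise bounds (\ref{bessel}) and (\ref{alg}) are unchanged. For
$y\in C(x)$ we have $F(x)-y=3\langle\omega(u-\omega\cdot y)\rangle$, with
$0\le u-\omega\cdot y\le D$. The positive part of a component of $\omega$ has
mean $1/4$, so $|F(x)-y|\le3D/4$. Taking $y=\pi(x)$, we see that the preimages
of $B_R$ under the homotopy $\pi+t(F-\pi)$ stay in a fixed compact subset of
$\pi^{-1}(B_{R+D})$. Thus $F$ has degree one over $B_R$, and
$\int_UP\,d\mu=|B_R|$. The same bound shows that every photon received in $U$
was emitted in $B_{R+D}$. Conservation of phase volume now gives
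\begin{equation}
(1-\epsilon_0)(1-\epsilon_i)\,\mu(U)\le|B_{R+D}|=(1+D/R)^3\,|B_R| .
\end{equation}
So $1-|B_R|/\mu(U)\le\epsilon_i+\epsilon_0+3D/R$, and integration of
eq.~(\ref{alg}) proves eq.~(\ref{local}). For an infinite flat origin with
bounded horizons the last term disappears as $R\to\infty$.

Free streaming can be relaxed as well. Suppose that collisions conserve photon
number, and that along each ray a fraction of the photons, bounded below
independently of the energy $E$, arrives unscattered. Let $T_*(x)$ be such that
the actual occupation number at $x$ is $O(e^{-E/T_*})$ at large $E$. The
unscattered photons alone then force the temperature defined by
eq.~(\ref{planck}) to be at most $T_*$. This is all that was used in
eq.~(\ref{lip}). Since $N$ is still fixed by the present photon number,
eq.~(\ref{main}) holds as before.

It is natural to ask whether a higher power of $\epsilon$ could appear in
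eq.~(\ref{main}). It cannot, whatever map is used. On the unit torus take
\begin{equation}
ds^2=-dt^2+\psi^2(dy_1^2+dy_2^2)+dy_3^2,\qquad
\psi=1+\chi(t)\,f(my_1,my_2).
\end{equation}
Here $m$ is a positive integer, $f\ge0$ is a nonzero smooth function with
compact support in the open unit square, and $\chi$ is a smooth nondecreasing
function, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Let the radiation
start with $T=1$ at $t=0$ and be observed at $t=1$. The photon Hamiltonian is
$E=(\xi_3^2+(\xi_1^2+\xi_2^2)/\psi^2)^{1/2}$, and $dE/dt=\partial_tE\le0$. We
may therefore take $T_*=1$, and then $W=1$ and $\mu-W=c_1/m^2$, with $c_1>0$
independent of $m$.

The present metric contains $m$ disjoint copies of one fixed cube, each reduced
by a factor $m$. This cube is curved, because $\log(1+f)$ is not harmonic.
Lewicka and Pakzad (\cite{lp}, Theorem 2.2) proved that for a smooth curved
metric on such a domain the infimum of $\int S\,d\mu$ over $W^{1,2}$ maps into
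$\mathbb R^3$ is a positive number $c_2$. Every Lipschitz map to the flat torus
thus has $\int S\,d\mu\ge c_2/m^2$, or $\overline S\ge(c_2/c_1)\,\epsilon$,
while $\epsilon\to0$ as $m\to\infty$. We do not claim that the constant $3$ is
best possible. Nor do we know whether the power improves when the anisotropy is
small uniformly, and not only in the mean.

Two simpler examples mark the limits of the result. The metric $-dt^2+R(t)^2h$
keeps the radiation isotropic for every choice of $h$, so a hypothesis on the
origin is necessary. In a Bianchi I metric whose three scale factors agree at
emission and again at observation, the radiation is isotropic at that instant
although the shear is arbitrary. Our hypotheses therefore determine the spatial
metric but not its rate of change. This is why the models of \cite{nuwl,lnw} do
not contradict eq.~(\ref{main}). The theorems of \cite{sme,rasanen} do control
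the shear, and need no flat origin, but they do so through their assumptions on
derivatives.

We have not explained why the origin is flat, and we have not derived the value
$2.7$ K. That value requires the expansion factor, which in \cite{ugr} is
supplied by the adopted age of the Universe and the adopted end of the
radiation era. Also, $\epsilon_0$ involves all observers on $\Sigma_0$, and
estimating it from our own sky requires the Copernican principle. What can be
tested is the relation itself. If present lengths were found to depart from
Euclidean ones by more than eq.~(\ref{main}) allows for the assumed $\epsilon$,
then the origin was less regular, or distant observers see a less isotropic
background, than had been assumed. Within our hypotheses no choice of matter or
of gravitational dynamics could remove the discrepancy.

In conclusion, the flatness, homogeneity and isotropy of present space follow
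from a flat origin and a uniform background temperature at one instant, without
a Friedmann model to connect them. They are stable against imperfections at
both ends, with a mean square error that is linear in those imperfections and
independent of the age and the expansion of the Universe.

\end{document}
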